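\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{E}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Infinitely many finite-index splittings]{A finitely presented group with infinitely many finite-index splittings}
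\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group with infinitely many deformation spaces of irreducible locally finite trees, all having finitely presented stabilizers. In fact, the group has infinitely many direct factors that are virtually non-abelian free. We also show that the finite-index accessibility theorem of Forester and Martino fails for finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}

To describe the splittings of a group $G$ of some given kind, one has to control two things: how large a single splitting can be, and how many essentially different splittings there are. Accessibility theorems address the first point. For finitely presented $G$, Dunwoody \cite{dunwoody} bounded the size of reduced splittings over finite groups, and Bestvina and Feighn \cite{bf} did the same over small groups. Neither bound survives if $G$ is only finitely generated \cite{bf2,dunwoody2}.

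Forester and Martino \cite{fm} treated \emph{finite-index splittings}, those whose Bass--Serre trees are locally finite. For almost finitely presented $G$, they bounded the number of orbits of vertices and edges in a reduced locally finite $G$--tree with finitely generated stabilizers. They also proved that the deformation space of such a tree, if non-trivial, is maximal for domination. Distinct spaces of this kind are therefore incomparable, and it remains to ask how many there can be. Actions on lines should be set aside, since $\Z^2$ has infinitely many. The question is whether a finitely presented group has only finitely many \emph{irreducible} ones.

Several results point towards a positive answer. Guirardel and Levitt \cite[Lemma 8.5]{gl} showed that there is at most one irreducible deformation space of locally finite trees whose stabilizers contain no non-abelian free group. A finitely generated group maps onto a non-abelian free group with finitely generated kernel in only finitely many ways, counted by their kernels (see Remark \ref{torsion}).

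Finiteness also holds in the parallel setting where the tree is replaced by the hyperbolic plane. Johnson \cite{johnson} proved that a group is an extension of one hyperbolic surface group by another in only finitely many ways. Delzant \cite{delzant} proved that a compact K\"ahler manifold has only finitely many fibrations over hyperbolic $2$--orbifolds. In the other direction, a product of $k$ non-abelian free groups has $k$ evident irreducible finite-index splittings, but we know of no earlier finitely presented group with infinitely many.

\medskip

We show that the answer is negative, even when the stabilizers are required to be finitely presented.

\begin{theorem}\label{mainthm}
There are a finitely presented group $G$ and reduced, irreducible, locally finite $G$--trees $T_1,T_2,\dotsc$, with finitely presented stabilizers, such that:
\begin{enumerate}
\item no two of the $T_i$ are in the same deformation space;
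\item each $T_i/G$ is a single edge, and the valence of $T_i$ tends to infinity;
\item $G$ acts cocompactly on $T_1\times\dotsb\times T_k$ for every $k$.
\end{enumerate}
If the stabilizers are only required to be finitely generated, then $G$ can be chosen torsion-free and hyperbolic.
\end{theorem}

Thus finite presentability bounds the number of edges of a finite-index splitting, but it bounds neither the number of splittings nor the indices that occur in them.

We deduce Theorem \ref{mainthm} from a stronger statement, which says that there is no accessibility theorem for direct products of groups with infinitely many ends. For $i\geq1$ put $N_i=5\binom{i+4}{3}$ and
\[
Q_i=\SL_{N_i}(\F_2)\ast_{\SL_{N_i-1}(\F_2)}\SL_{N_i}(\F_2),
\]
the double of $\SL_{N_i}(\F_2)$ along its standard subgroup $\SL_{N_i-1}(\F_2)$. Each $Q_i$ has a non-abelian free subgroup of finite index.

\begin{theorem}\label{mainthm2}
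There is a finitely presented group $G$ such that, for every $k$,
\[
G\cong Q_1\times\dotsb\times Q_k\times G_k
\]
for some group $G_k$.
\end{theorem}

In particular, for every $k$ the group $G$ is quasi-isometric to the product of $k$ trivalent trees and a finitely presented group.

Finitely generated groups with infinitely many direct factors go back to B.~H.~Neumann \cite{neumann}, whose factors are finite. Tyrer Jones \cite{tyrer} found a non-trivial finitely generated group isomorphic to its own square, and Baumslag and Miller \cite{bm} found a non-trivial finitely presented group that maps onto its square. The difficulty in Theorem \ref{mainthm2} is to obtain, from finitely many relations, infinitely many factors that act on trees.

We start with a finitely presented group $P$ having every $\SL_{N_i}(\F_2)$ as a direct factor. Doubling $P$ along a suitable subgroup would produce all the $Q_i$, but they would no longer commute. To repair this, we place a copy of $P$ at each point of $\Z^2$ and glue neighboring copies along subgroups. The gluing lets each generator of the $i$-th factor slide along a lattice path of slope $1/(2i+1)$. Paths of different slopes cross, and at a crossing the two generators lie in different direct factors of the same copy of $P$. So they commute.

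Several ingredients come from earlier work. The group $P$ is a Steinberg group, finitely presented by a theorem of Krsti\'c and McCool \cite{km}. Steinberg groups over noncommutative rings serve as a source of finitely presented groups in \cite{ej} and \cite{openai}, for example. Our ring is modeled on Jacobson's algebra of a one-sided inverse \cite{jacobson} and simulates counters, as Kharlampovich's groups do \cite{kharlampovich}. Using a free abelian group to derive infinitely many commutation relations from finitely many is an idea of Baumslag \cite{baumslag} and of Bieri and Strebel \cite{bs}.

For finitely generated groups, even the bound on a single splitting is lost. The last section gives a short example.

\begin{theorem}\label{mainthm3}
There is a residually finite group on four generators that acts on reduced locally finite trees, with finitely generated stabilizers, having arbitrarily many orbits of vertices.
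\end{theorem}

We do not know whether finiteness is restored in Theorem \ref{mainthm} by bounding the valence, or by requiring the stabilizers to have finite classifying spaces.

\section{Preliminaries}

Our terminology for trees follows \cite{forester,fm}. Actions are simplicial and without inversions. A $G$--tree is \emph{irreducible} if $G$ preserves no vertex, end or line. It is \emph{reduced} if every edge whose endpoints lie in different orbits has stabilizer properly contained in both endpoint stabilizers. Two cocompact $G$--trees are in the same \emph{deformation space} exactly when the same subgroups of $G$ fix vertices in both \cite[Theorem 1.1]{forester}. Rings are associative with $1$, and $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}[Steinberg groups]
For a ring $\Lambda$, the group $\St_5(\Lambda)$ has generators $x_{jk}(r)$, for distinct $j,k\in\{1,\dotsc,5\}$ and $r\in\Lambda$, and relations
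\begin{align*}
x_{jk}(r)x_{jk}(r')&=x_{jk}(r+r'),\\
[x_{jk}(r),x_{kl}(r')]&=x_{jl}(rr') &&(j\neq l),\\
[x_{jk}(r),x_{lm}(r')]&=1 &&(k\neq l,\ j\neq m).
\end{align*}
Sending $x_{jk}(r)$ to the elementary matrix $e_{jk}(r)$ maps it onto the group $\EL_5(\Lambda)$ generated by these matrices.
\end{definition}

We need two published facts about these groups.

\begin{lemma}\label{steinberg}
\begin{enumerate}
\item\label{st1} If $\Lambda$ is a finitely presented ring, then $\St_5(\Lambda)$ is a finitely presented group.
\item\label{st2} If $\Lambda$ is the ring of $d\times d$ matrices over $\F_2$, then the map $\St_5(\Lambda)\to\EL_5(\Lambda)=\SL_{5d}(\F_2)$ is an isomorphism.
\end{enumerate}
\end{lemma}

Item \eqref{st1} is a case of \cite[Theorem 3]{km}. In \eqref{st2} the ring has stable rank one, so the kernel embeds in $K_2(\Lambda)$ by injective stability \cite{vdk}. By Morita invariance $K_2(\Lambda)=K_2(\F_2)$, which is trivial; see \cite[Chapter III, \S\S5--6]{weibel}.

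\begin{definition}[Counters]
Let $\N=\{0,1,2,\dotsc\}$ and let $\Omega$ be the compact space $(\N\cup\{\infty\})^4$. We think of $\omega\in\Omega$ as four piles of tokens. For $j,k\in\{1,2,3,4\}$, moving one token from pile $k$ to pile $j$ is a homeomorphism of clopen sets
\[
\mu_{jk}\co\{\omega_k\geq1\}\to\{\omega_j\geq1\},
\]
where $\infty\pm1=\infty$. For $C\subset\Omega$ we write $\mu_{jk}C$ for $\mu_{jk}(C\cap\{\omega_k\geq1\})$.

Let $R$ be the $\F_2$--algebra with generators $a_{jk}$, for $j,k\in\{1,2,3,4\}$, and relations
\begin{align}
a_{jk}a_{kl}&=a_{jl} &&\text{for all $j,k,l$},\label{r1}\\
a_{jk}a_{lm}&=a_{lm}a_{jk} &&\text{if $\{j,k\}\cap\{l,m\}=\emptyset$},\label{r2}\\
a_{j1}a_{k1}&=a_{k1}a_{j1} &&\text{if $j,k\neq1$}.\label{r3}
\end{align}
It is a finitely presented ring. It acts on the vector space $\F_2[\N^4]$ with basis $\N^4$: the generator $a_{jk}$ sends $\omega$ to $\mu_{jk}\omega$ if $\omega_k\geq1$, and to $0$ otherwise.
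\end{definition}

\begin{lemma}\label{idempotents}
There are elements $\ep_C\in R$, indexed by the clopen sets $C\subset\Omega$, such that:
\begin{enumerate}
\item $\ep_\Omega=1$, $\ep_{C\cap C'}=\ep_C\ep_{C'}$ and $\ep_{C\triangle C'}=\ep_C+\ep_{C'}$;
\item $\ep_{\{\omega_j\geq1\}}=a_{jj}$, and $\ep_C$ acts on $\F_2[\N^4]$ as the coordinate projection onto $\F_2[C\cap\N^4]$;
\item\label{id3} $a_{jk}\ep_C=\ep_{\mu_{jk}C}\,a_{jk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_j(0)=1$ and $p_j(m+1)=a_{jk}\,p_j(m)\,a_{kj}$, where $k\neq j$. We show by induction that $p_j(m)$ does not depend on the choices of $k$, and commutes with $a_{kl}$ whenever $k,l\neq j$. If this holds for $m$, then for $k,l\neq j$ relation \eqref{r1} gives
\[
a_{jk}\,p_j(m)\,a_{kj}=a_{jl}a_{lk}\,p_j(m)\,a_{kl}a_{lj}
=a_{jl}\,p_j(m)\,a_{lk}a_{kl}a_{lj}=a_{jl}\,p_j(m)\,a_{lj}.
\]
To see that $p_j(m+1)$ commutes with $a_{kl}$, define it using an index outside $\{j,k,l\}$ and apply \eqref{r2}.

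For $k\neq j$, the element $a_{kj}a_{jk}=a_{kk}$ commutes with $p_j(m)$. Therefore
\begin{equation}\label{shift}
p_j(m+1)\,a_{jk}=a_{jk}\,p_j(m)\qquad\text{and}\qquad a_{kj}\,p_j(m+1)=p_j(m)\,a_{kj}.
\end{equation}
The second identity gives $p_j(m+1)p_j(m'+1)=a_{jk}\,p_j(m)p_j(m')\,a_{kj}$, so by induction $p_j(m)p_j(m')=p_j(\max\{m,m'\})$. Also $p_j(m)$ commutes with $p_k(m')$, since the latter is a word in $a_{kl}$ and $a_{lk}$ for any $l\notin\{j,k\}$.

We now have four decreasing chains of idempotents, all commuting. The Boolean algebra of clopen subsets of $\Omega$ is generated by the four chains of sets $\{\omega_j\geq m\}$, subject only to these same relations. So $\{\omega_j\geq m\}\mapsto p_j(m)$ extends to an assignment satisfying the first two items.

Item \eqref{id3} is clear if $j=k$. Otherwise, the sets $C$ satisfying it are closed under intersection and symmetric difference. They include every $\{\omega_l\geq m\}$, by $a_{jk}=a_{jj}a_{jk}$ together with \eqref{shift} when $l\in\{j,k\}$, and with the commutation proved above when $l\notin\{j,k\}$.
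\end{proof}

Let $\Omega_m\subset\N^4$ be the set of states with exactly $m$ tokens in total. It has $\binom{m+3}{3}$ points, each isolated in $\Omega$. We write $\ep_\omega$ for $\ep_{\{\omega\}}$.

\begin{lemma}\label{block}
The idempotent $z=\ep_{\Omega_m}$ is central in $R$, and the action on $\F_2[\Omega_m]$ identifies $Rz$ with the full endomorphism ring of this vector space.
\end{lemma}

\begin{proof}
Moves preserve the number of tokens, so $z$ is central by Lemma \ref{idempotents}\eqref{id3}. The $\ep_\omega$ act as the rank one coordinate projections, and any two states in $\Omega_m$ are joined by moves. Hence $Rz$ maps onto the endomorphism ring. It remains to show that $\dim Rz\leq d^2$, where $d=|\Omega_m|$.

Let $o=(m,0,0,0)$, and for $\omega\in\Omega_m$ put
\[
f_\omega=a_{21}^{\omega_2}a_{31}^{\omega_3}a_{41}^{\omega_4}\,\ep_o.
\]
Then $f_\omega=\ep_\omega f_\omega$. Let $j\neq1$. If $\omega_1=0$ then $a_{j1}f_\omega=a_{j1}a_{11}\ep_\omega f_\omega=0$, and otherwise $a_{j1}f_\omega=f_{\mu_{j1}\omega}$ by \eqref{r3}. Similarly $a_{1j}f_\omega=0$ if $\omega_j=0$. If $\omega_j\geq1$, then $f_\omega=a_{j1}f_{\omega'}$ with $\omega'=\mu_{1j}\omega$, and so $a_{1j}f_\omega=a_{11}f_{\omega'}=f_{\omega'}$. The $a_{j1}$ and $a_{1j}$ generate $R$, so the $f_\omega$ span $R\ep_o$. Thus $\dim R\ep_o\leq d$.

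If $\omega'=\mu_{jk}\omega$, then $\ep_{\omega'}=a_{jk}\ep_\omega a_{kj}$, and so $R\ep_{\omega'}\subset(R\ep_\omega)a_{kj}$. It follows that $\dim R\ep_\omega\leq d$ for all $\omega\in\Omega_m$. Summing over $\omega$ gives the bound.
\end{proof}

\begin{definition}[The shuttle]
For $k,l\in\N\cup\{\infty\}$ write $(k,l)^+=(k,l,1,0)$ and $(k,l)^-=(k,l,0,1)$. These points form two disjoint clopen sets $Y^+$ and $Y^-$, whose union we call $Y$. Define a homeomorphism $\phi$ of $\Omega$, equal to the identity outside $Y$, by
\begin{align*}
(k+1,l)^+&\mapsto(k,l+1)^+, & (0,l)^+&\mapsto(0,l)^-,\\
(k,l+1)^-&\mapsto(k+1,l)^-, & (k,0)^-&\mapsto(k,0)^+.
\end{align*}
It carries the tokens one at a time from pile $1$ to pile $2$, and then back again. Let $Z$ be the clopen set of points $(k,0)^-$.

For $i\in\N$, the set $Y_i=Y\cap\Omega_{i+1}$ is a single $\phi$--orbit of length $2i+2$, and exactly one of its points lies in $Z$. The only other point of $Z$ is $(\infty,0)^-$, which is not periodic. So every other orbit visits $Z$ at most once.
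\end{definition}

\begin{lemma}\label{unit}
There is a unit $u\in R$ such that:
\begin{enumerate}
\item $u\ep_Cu^{-1}=\ep_{\phi C}$ for all $C$, and $u\ep_C=\ep_C$ if $C\cap Y=\emptyset$;
\item $u$ permutes the basis of $\F_2[\N^4]$ by $\phi$;
\item\label{u3} $\diag(1,1,1,1,u)\in\EL_5(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi=\sigma_1\sigma_2$, where $\sigma_1$ interchanges $(k,l)^+$ with $(k,l)^-$, $\sigma_2$ interchanges $(k+1,l)^+$ with $(k,l+1)^-$, and all other points are fixed. Put
\[
b_1=a_{43}\ep_{Y^+},\quad b_1^*=a_{34}\ep_{Y^-},\qquad b_2=a_{21}b_1,\quad b_2^*=a_{12}b_1^*.
\]
Fix one of the two subscripts and drop it from the notation. Then $\sigma$ interchanges a clopen set $F\subset Y^+$ with a clopen set $F'\subset Y^-$. By \eqref{r1}, \eqref{r2} and Lemma \ref{idempotents},
\[
b^*b=\ep_F,\quad bb^*=\ep_{F'},\quad b\ep_C=\ep_{\sigma(C\cap F)}\,b,\quad b^*\ep_C=\ep_{\sigma(C\cap F')}\,b^*.
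\]
In particular $b=\ep_{F'}b\ep_F$ and $b^*=\ep_Fb^*\ep_{F'}$, so both have square zero. Hence
\[
w=(1+b)(1+b^*)(1+b)=1+\ep_F+\ep_{F'}+b+b^*
\]
is a unit. It satisfies $w\ep_C=\ep_{\sigma C}w$, it satisfies $w\ep_C=\ep_C$ when $C$ misses $Y$, and it permutes the basis by $\sigma$. Since $\ep_Fb=0$ and $b\ep_F=b$, a matrix computation gives
\[
[e_{51}(b),e_{15}(\ep_F)]=\diag(1,1,1,1,1+b).
\]
The same holds with $b^*$ and $F'$ in place of $b$ and $F$. So $\diag(1,1,1,1,w)$ lies in $\EL_5(R)$. Take $u=w_1w_2$.
\end{proof}

\begin{definition}[Paths and strips]
Let $e_1,e_2$ be the standard basis of $\Z^2$. Given $y\in Y$ and $v\in\Z^2$, the \emph{path} of $(y,v)$ is the sequence $(v_k)_{k\in\Z}$ with $v_0=v$ and
\[
v_{k+1}-v_k=\begin{cases}e_1&\text{if }\phi^ky\notin Z,\\ e_2&\text{if }\phi^ky\in Z.\end{cases}
\]
For $i\geq1$ let $\chi_i\co\Z^2\to\Z$ send $e_1$ to $1$ and $e_2$ to $-(2i+1)$. An \emph{$i$--strip} is the preimage under $\chi_i$ of a set of $2i+2$ consecutive integers.
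\end{definition}

\begin{lemma}\label{crossing}
If $y\in Y_i$, then the points on the path of $(y,v)$ form an $i$--strip. If $y\in Y-Y_i$, then the path of $(y,v)$ meets every $i$--strip.
\end{lemma}

\begin{proof}
Let $n=2i+1$. If $y\in Y_i$, the path repeats the pattern of $n$ horizontal steps and one vertical step. So $\chi_i$ takes exactly $n+1$ consecutive values on it. The path is also invariant under translation by $(n,1)$, which generates $\ker\chi_i$. This proves the first statement.

If $y\in Y_j$ with $j\neq i$, then $\chi_i$ changes by $2(j-i)\neq0$ during each period. If $y$ lies in no $Y_j$, the path has at most one vertical step. In both cases $\chi_i$ is unbounded above and below along the path. Each step changes $\chi_i$ by $1$ or $-n$, so the path cannot jump over $n+1$ consecutive values.
\end{proof}

Now let $P=\St_5(R)$. For a clopen set $C\subset\Omega$ define
\[
L(C)=\langle\,x_{j5}(r\ep_C),\ x_{5j}(\ep_Cr)\ :\ j\leq4,\ r\in R\,\rangle\subset P.
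\]
Note that $L(C\cup C')$ is generated by $L(C)$ and $L(C')$. Let $\alpha$ be the automorphism of $P$ given by
\[
x_{jk}(r)\mapsto x_{jk}(r),\qquad x_{j5}(r)\mapsto x_{j5}(ru^{-1}),\qquad x_{5j}(r)\mapsto x_{5j}(ur)\qquad(j,k\leq4).
\]
By Lemma \ref{unit}, $\alpha(L(C))=L(\phi C)$, and $\alpha$ is the identity on $L(\Omega-Y)$. Using Lemma \ref{unit}\eqref{u3}, fix an element $c\in P$ that maps to $\diag(1,1,1,1,u)$.

\begin{lemma}\label{factor}
Let $i\geq1$, $A=L(\Omega_{i+1})$ and $A'=L(\Omega-\Omega_{i+1})$. Then $P=A\times A'$, and the action on $\F_2[\Omega_{i+1}]^5$ identifies $A$ with $\SL_{N_i}(\F_2)$. Moreover, for $g\in A$,
\[
cgc^{-1}=\alpha(g)\qquad\text{and}\qquad\alpha^{2i+2}(g)=g.
\]
\end{lemma}

\begin{proof}
Let $z=\ep_{\Omega_{i+1}}$. Taking commutators, we see that $A$ is generated by all the $x_{jk}(r)$ with $r\in Rz$, and $A'$ by all the $x_{jk}(r')$ with $r'\in R(1-z)$. So together they generate $P$. For such $r$ and $r'$ we have $rr'=r'r=0$, and the Steinberg relations show that $x_{jk}(r)$ commutes with $x_{lm}(r')$ unless $(l,m)=(k,j)$. The remaining case follows on writing $x_{kj}(r')=[x_{kl}(r'),x_{lj}(1-z)]$ with $l\notin\{j,k\}$.

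The ring map $R\to Rz$ induces a homomorphism $P\to\St_5(Rz)$ that kills $A'$. Its restriction to $A$ is an isomorphism, with inverse $x_{jk}(r)\mapsto x_{jk}(r)$. Hence $P=A\times A'$, and $A\cong\SL_{N_i}(\F_2)$ by Lemmas \ref{block} and \ref{steinberg}\eqref{st2}. Both $c$ and $\alpha$ act on $A$ as conjugation by the matrix $\diag(1,1,1,1,uz)$. Its order divides $2i+2$, since $\phi^{2i+2}$ is the identity on $\Omega_{i+1}$.
\end{proof}

\section{Main results}

We first define the group. Two propositions then describe the subgroup belonging to a fixed index $i$, and Theorems \ref{mainthm2} and \ref{mainthm} follow from them.

Let $\Gamma\subset P$ be generated by the $x_{jk}(r)$ with $j,k\leq4$. It is finitely generated because $R$ is. Put
\[
X_1=\Omega-Z,\qquad X_2=(\Omega-Y)\cup Z,
\]
and for $k=1,2$ let
\[
D_k=\langle\,\Gamma,\ x_{15}(\ep_{X_k}),\ x_{51}(\ep_{X_k})\,\rangle\subset P.
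\]
Taking commutators with elements of $\Gamma$ shows that $D_k$ contains $L(X_k)$. Define
\begin{equation}\label{presentation}
H=\left\langle\,P,\ t_1,\ t_2\ \middle|\
\begin{array}{l}
t_k^{-1}gt_k=\alpha(g)\quad(g\in D_k,\ k=1,2),\\[2pt]
t_1t_2=t_2t_1,\quad(t_1c)^2=1
\end{array}\right\rangle.
\end{equation}
The group $P$ is finitely presented by Lemma \ref{steinberg}\eqref{st1}, and the first family of relations need only be imposed on generators of $D_k$. So $H$ is finitely presented. We use the same symbols for elements and subgroups of $P$ and for their images in $H$.

For $v=(v^1,v^2)\in\Z^2$ write $t^v=t_1^{v^1}t_2^{v^2}$, and put $L(C,v)=t^vL(C)t^{-v}$. If $C\subset X_k$, then $g=t_k\alpha(g)t_k^{-1}$ for all $g\in L(C)$. This gives the sliding rule
\begin{equation}\label{slide}
L(C,v)=L(\phi C,v+e_k)\qquad\text{if }C\subset X_k.
\end{equation}
If $C$ is disjoint from $Y$, then both $t_1$ and $t_2$ centralize $L(C)$, and so $L(C,v)$ does not depend on $v$.

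Fix $i\geq1$, let $n=2i+1$, and let $A$ and $A'$ be as in Lemma \ref{factor}. Put $A_v=t^vAt^{-v}$ and $A'_v=t^vA't^{-v}$. These two subgroups commute for each $v$. Define
\[
W=\langle\,A_v:v\in\Z^2\,\rangle,\qquad W'=\langle\,A'_v:v\in\Z^2\,\rangle,\qquad\tau=t_1^nt_2.
\]

\begin{proposition}\label{commute}
The subgroups $W$ and $W'$ commute and are normal in $H$. The element $\tau$ centralizes $W$.
\end{proposition}

\begin{proof}
Let $S$ be any $i$--strip. We claim that $W'$ is generated by the subgroups $A'_v$ with $v\in S$.

Take $v\in\Z^2$. The group $A'_v$ is generated by $L(\Omega-(Y\cup\Omega_{i+1}),v)$ and $L(Y-Y_i,v)$. The first of these does not depend on $v$, so it lies in $A'_{v'}$ for every $v'$. For the second, let $y\in Y-Y_i$. By Lemma \ref{crossing} there is $k\in\Z$ such that the point $v_k$ on the path of $(y,v)$ lies in $S$. Choose a clopen neighborhood $C\subset Y-Y_i$ of $y$ so small that each $\phi^lC$ with $|l|\leq|k|$ is contained either in $Z$ or in $Y-Z$. Applying \eqref{slide} a total of $|k|$ times, forwards or backwards according to the sign of $k$, we get
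\[
L(C,v)=L(\phi^kC,v_k)\subset A'_{v_k}.
\]
Finitely many such sets $C$ cover the compact set $Y-Y_i$. This proves the claim.

Next, $A_v$ is generated by $L(\Omega_{i+1}-Y,v)$ and the groups $L(\{y\},v)$ with $y\in Y_i$. The first lies in $A_{v'}$ for every $v'$, so it commutes with $W'$. By \eqref{slide}, the group $L(\{y\},v)$ lies in $A_{v'}$ for every $v'$ on the path of $(y,v)$. These points form an $i$--strip $S$, by Lemma \ref{crossing}. So $L(\{y\},v)$ commutes with $A'_{v'}$ for all $v'\in S$, and by the claim it commutes with $W'$. Thus $W$ and $W'$ commute. Both are normalized by $t_1$ and $t_2$, and by $P=AA'\subset WW'$, so both are normal.

Finally, let $y\in Y_i$ and $g\in L(\{y\})$. Going once around the orbit $Y_i$, we apply the relation for $t_1$ exactly $n$ times and the relation for $t_2$ once. This gives $\tau^{-1}g\tau=\alpha^{n+1}(g)$, which equals $g$ by Lemma \ref{factor}. As $\tau$ also centralizes $L(\Omega_{i+1}-Y)$, it centralizes $A$. It commutes with each $t^v$, so it centralizes $W$.
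\end{proof}

\begin{proposition}\label{identify}
We have $t_1^2\in WW'$ and $W\cong Q_i$.
\end{proposition}

\begin{proof}
The relation $(t_1c)^2=1$ can be rewritten as
\[
t_1^2=(t_1c^{-1}t_1^{-1})\,c^{-1}.
\]
By Lemma \ref{factor} and Proposition \ref{commute}, it follows that $t_1^2=aa'$ with $a\in\langle A_0,A_{e_1}\rangle$ and $a'\in W'$. Hence $A_{v+2e_1}=aA_va^{-1}$ for all $v$. Also $A_{v+(n,1)}=A_v$, since $\tau$ centralizes $W$. Every point of $\Z^2$ is congruent to $0$ or $e_1$ modulo $2e_1$ and $(n,1)$. Therefore
\begin{equation}\label{twogen}
W=\langle A_0,A_{e_1}\rangle.
\end{equation}

To see that $W$ does not collapse, we construct a retraction. Let $y_0$ be the point of $Y_i\cap Z$, and let $B=L(\Omega_{i+1}-\{y_0\})\subset A$. In the action on $\F_2[\Omega_{i+1}]^5$, the group $B$ is generated by the elementary matrices linking a basis vector of one of the first four summands with a basis vector of the fifth other than $y_0$. So $B$ is a standard copy of $\SL_{N_i-1}(\F_2)$ in $A=\SL_{N_i}(\F_2)$. Form the amalgam
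\[
\widehat Q=A\ast_B\bigl(B\times\langle\,s\mid s^2\,\rangle\bigr),
\]
where $A$ and $B$ denote the subgroups of $P$. Its subgroup $\langle A,sAs\rangle$ has index two and is the double $A\ast_BsAs\cong Q_i$.

Let $\pi\co P\to A$ be the projection, which commutes with $\alpha$, and put $\theta=s\,\pi(c)^{-1}\in\widehat Q$. Since $s$ centralizes $B$, Lemma \ref{factor} gives
\begin{equation}\label{theta}
\theta^{-1}g\theta=\alpha(g)\qquad\text{for }g\in B.
\end{equation}
We claim that there is a homomorphism $\rho\co H\to\widehat Q$ with
\[
\rho|_P=\pi,\qquad\rho(t_1)=\theta,\qquad\rho(t_2)=\theta^{-n}.
\]
The images of $t_1$ and $t_2$ commute, and $t_1c$ maps to $s$. The relations for $D_1$ hold by \eqref{theta}, because $\pi(D_1)\subset B$.

For $D_2$, we must check that $\theta^ng\theta^{-n}=\alpha(g)$ for $g\in\pi(D_2)$. This group is contained in the one generated by $\pi(\Gamma)$, $L(\Omega_{i+1}-Y)$ and $L(\{y_0\})$. The first two lie in $B$ and are fixed pointwise by $\alpha$. They commute with $\theta$ by \eqref{theta}, so the identity holds for them. Let $g\in L(\{y_0\})$. The points $\phi y_0,\dotsc,\phi^ny_0$ all differ from $y_0$, so the elements $\alpha(g),\dotsc,\alpha^n(g)$ all lie in $B$. Applying \eqref{theta} $n$ times gives
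\[
\theta^{-n}\alpha(g)\theta^n=\alpha^{n+1}(g)=g,
\]
as required. This proves the claim.

In $H$, the element $t_1c$ has square $1$. It centralizes $B$, because for $g\in B\subset D_1$ we have
\[
t_1cgc^{-1}t_1^{-1}=t_1\alpha(g)t_1^{-1}=g.
\]
So there is a homomorphism $\iota\co\widehat Q\to H$ that is the natural map on $A$ and sends $s$ to $t_1c$. The composition $\rho\iota$ is the identity, so $\iota$ is injective. Since $c$ normalizes $A$, we have $\iota(sAs)=t_1At_1^{-1}=A_{e_1}$. By \eqref{twogen}, $\iota$ maps $\langle A,sAs\rangle\cong Q_i$ isomorphically onto $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
By \eqref{presentation}, there is a homomorphism $H\to\Z/2$ that kills $P$ and is non-trivial on both $t_1$ and $t_2$. Its kernel $G$ has index two, so it is finitely presented.

Fix $i$ and keep the notation above. The normal subgroup $WW'$ contains $P$ and is contained in $G$. So $G$ is generated by $WW'$ and the elements $t^v$ for which the coordinate sum of $v$ is even. As $n$ is odd, these $v$ form the lattice spanned by $(2,0)$ and $(n,1)$. Since $t_1^2\in WW'$, the group $G$ is generated by $W$, $W'$ and $\tau$. By Proposition \ref{commute}, every element of $G$ acts on $W$ as an inner automorphism.

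Now write $W_i$ and $W_i'$ to record the dependence on $i$. By Proposition \ref{identify}, $W_i\cong Q_i$. This group has trivial center: a central element lies in the amalgamated subgroup, hence in the center of $\SL_{N_i}(\F_2)$. For $j\neq i$ the sets $\Omega_{j+1}$ and $\Omega_{i+1}$ are disjoint, so $W_j\subset W_i'$ and $W_j$ commutes with $W_i$.

Let $G_k$ be the centralizer in $G$ of $W_1\dotsm W_k$. Given $g\in G$, choose $q_i\in W_i$ inducing the same automorphism of $W_i$ as $g$, for each $i\leq k$. Then $(q_1\dotsm q_k)^{-1}g\in G_k$. So the product map
\[
W_1\times\dotsb\times W_k\times G_k\to G
\]
is a surjective homomorphism. It is injective because the $W_i$ have trivial centers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $G$ be the group just constructed. Write $G=W_i\times K_i$, where $K_i$ is the centralizer of $W_i$. Let $G$ act on the Bass--Serre tree $T_i$ of the amalgam $Q_i$ through the projection to $W_i\cong Q_i$. The quotient is a single edge, and $T_i$ is regular of valence
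\[
[\SL_{N_i}(\F_2):\SL_{N_i-1}(\F_2)]=2^{N_i-1}(2^{N_i}-1).
\]
In particular $T_i$ is locally finite, reduced and irreducible. Each stabilizer is the product of a finite group with $K_i$. The group $K_i\cong G/W_i$ is finitely presented, since $G$ is finitely presented and $W_i$ is finitely generated.

For $j\neq i$, the subgroup $W_i$ acts trivially on $T_j$ but fixes no vertex of $T_i$. So the two trees are in different deformation spaces. The subgroup $W_1\times\dotsb\times W_k$ already acts cocompactly on $T_1\times\dotsb\times T_k$.

For the last assertion, Rips's construction \cite{rips} gives a torsion-free hyperbolic group and a surjection from it onto $G$ with finitely generated kernel. Pulling back the actions leaves the trees and their quotients unchanged, and the new stabilizers are finitely generated.
\end{proof}

\begin{remark}\label{torsion}
The finite subgroups of the $Q_i$ have to grow. For any finitely generated group $G$ and any $d$, there are only finitely many finitely generated normal subgroups $K$ such that $G/K$ is virtually non-abelian free and has no finite subgroup of order greater than $d$.

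This follows from known results. Such a quotient has a free subgroup of index at most $d!$ \cite[II.2.6]{serre}, and $G$ has finitely many subgroups of index at most $d!$. So we may assume that $G/K$ is free. There are finitely many limit group quotients of $G$ such that every homomorphism from $G$ to a free group factors through one of them \cite{sela}. Let $M$ be one through which $G\to G/K$ factors. A non-trivial finitely generated normal subgroup of a non-abelian limit group has finite index \cite{bh}, so the image of $K$ in $M$ is trivial. Hence $K$ is the kernel of $G\to M$.
\end{remark}

\section{Examples}

The theorem of Forester and Martino implies that the virtually free direct factors of a finitely presented group have splittings over finite groups of bounded size. For finitely generated groups this is false, and Theorem \ref{mainthm3} follows. The example combines Neumann's groups with long chains of finite groups that need few generators, in the spirit of \cite{bf2}.

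\begin{proof}[Proof of Theorem \ref{mainthm3}]
Let $n\geq5$ be odd. The group $\Alt(n)$ is generated by $a_n=(1\,2\,3)$ and $b_n=(1\,2\,\dotsb\,n)$. Neumann \cite{neumann} showed that the subgroup of $\prod_n\Alt(n)$ generated by $(a_n)_n$ and $(b_n)_n$ contains every factor $\Alt(n)$.

Choose distinct primes $p_0,\dotsc,p_{2n}$. Let $V_l\subset\F_{p_l}^n$ be the $\Alt(n)$--module of vectors with coordinate sum zero. It is generated as a module by $v_l=(1,-1,0,\dotsc,0)$. This vector has the form $v-gv$, with $v=(1,0,-1,0,\dotsc,0)$ and $g=(1\,2\,4)$. So $V_l$ lies in the normal closure of $\Alt(n)$ in $V_l\rtimes\Alt(n)$.

Consider the segment of groups with vertices $0,\dotsc,n$, in which the vertex $k$ and the edge from $k$ to $k+1$ carry the groups
\[
(V_k\oplus\dotsb\oplus V_{k+n})\rtimes\Alt(n)\qquad\text{and}\qquad(V_{k+1}\oplus\dotsb\oplus V_{k+n})\rtimes\Alt(n)
\]
respectively. All the groups are finite and all the inclusions are proper. The fundamental group $J_n$ is the normal closure of $\Alt(n)$. Since the primes are distinct, $J_n$ is generated by
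\[
a_n,\qquad b_n,\qquad f_n=v_0+\dotsb+v_n,\qquad f_n'=v_n+\dotsb+v_{2n}.
\]

Let $J\subset\prod_nJ_n$ be generated by the four elements $(a_n)_n$, $(b_n)_n$, $(f_n)_n$ and $(f'_n)_n$. It is residually finite, since each $J_n$ is virtually free. It projects onto $J_n$ and contains the subgroup $\Alt(n)$ of the $n$-th factor. Hence it contains the normal closure of that subgroup, which is the whole factor $J_n$.

Thus $J=J_n\times K_n$, where $K_n\cong J/J_n$ is finitely generated. The action of $J$ on the Bass--Serre tree of $J_n$ is reduced and locally finite, and its stabilizers contain $K_n$ with finite index. It has $n+1$ orbits of vertices.
\end{proof}

\end{document}
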